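\documentclass[aps,prd,amsmath,amssymb,twocolumn,nofootinbib,floatfix]{revtex4-1}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\dru}{\mathrm{cpd/kg/keV}}

\begin{document}

\title{Phase and Noise Tests of Delayed and Nonlinear Muon Backgrounds
in Dark Matter Modulation Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing time-series tests of a muon origin for the DAMA modulation
assume a linear response, either prompt or delayed by a single decay.
We extend them in two directions. First, we find the exact set of
amplitudes and phases that a network of metastable states can produce,
for arbitrary lifetimes, yields, branching and retrapping. It depends
only on the length of the longest self-avoiding path in the network.
With no model of the radioactive background, networks with up to five
successive stages are excluded at $5\sigma$, and with up to ten at
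$3\sigma$. We also exhibit a nonlinear mechanism that does reproduce the
DAMA phase, so that no phase test can be general. Second, we derive an
asymptotically optimal limit on the significance that the seasonal
variation of the muons can lend to any response whatsoever. For
mechanisms driven by muons crossing the crystals, the probability of
reproducing the DAMA/LIBRA fit is below $3\times10^{-11}$ if their noise
is Gaussian and white, whatever its level. We give the corresponding
bound for correlated noise.
\end{abstract}

\maketitle

\section{Introduction}

The motion of the Earth around the Sun should imprint an annual
modulation on the rate of Dark Matter (DM) scattering in the
laboratory~\cite{DFS}. The DAMA experiment at Gran Sasso reports such a
modulation with a significance above $13\sigma$~\cite{DAMA}. ANAIS-112
and COSINE-100 use the same target at other sites and do not see
it~\cite{combined,review}. It is therefore important to know which local
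backgrounds can be ruled out, and under which assumptions.

Cosmic ray muons are a natural candidate. Their flux underground varies
by about $1.5\%$ and peaks a month after the DAMA signal. They could act
through neutrons and activated nuclei~\cite{Ralston,Blum}, or through
energy that is stored in the crystals and released later~\cite{Nygren}.

Chang, Pradler and Yavin~\cite{CPY} showed that a signal proportional to
the muon flux disagrees with DAMA in phase and in its degree of
correlation. They also showed that one long-lived isotope cannot help,
since it delays the peak by at most three months where eleven are
needed. Later work confirmed the mismatch with more muon
data~\cite{FMM}. The DAMA collaboration~\cite{norole} used the same
one-isotope calculation and, like Blum~\cite{Blum}, noted that the few
muons crossing the crystals would give a linear signal too much shot
noise. Klinger and Kudryavtsev~\cite{KK} found by simulation that
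muon-induced neutrons are far too rare, and the phosphorescence measured
by DM-Ice17 is too weak~\cite{DMIce}.

The most general argument so far concerns the amplitude. A signal
modulated by $1.4\%$ would have to make up most of the DAMA rate, in
conflict with models of the radioactive background~\cite{CPY,KK}. This
argument assumes a linear response. It also assumes that secondary
particles are modulated no more strongly than the muons, whereas Borexino
measures $(2.6\pm0.4)\%$ for cosmogenic neutrons~\cite{Borexino}.

The existing timing tests thus leave out decay chains, cascades of traps
and all nonlinear effects. Nonlinearity is the possibility explicitly
left open in Ref.~\cite{CPY}. The goals of this paper are 1) to find the
exact phase and amplitude test for every linear network of metastable
states, and 2) to derive a shot noise test that needs no model of the
response. All numbers below come from inserting published fit results
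into the formulas we derive.

Section~\ref{sec:phase} gives the allowed region for networks, applies it
to DAMA, and shows where phase arguments stop working.
Section~\ref{sec:noise} treats arbitrary mechanisms, and
Sec.~\ref{sec:conclusions} collects the findings and their limits. The
proofs are in the appendices.

\section{Phase Analysis}
\label{sec:phase}

\subsection{Networks of Metastable States}

Let $x_i$ be the populations of finitely many isotopes, traps or defects,
fed by the muon flux $I(t)$. The populations and the induced count rate
obey
\begin{equation}
 \dot x = Wx + b\,I(t), \qquad R(t) = y\cdot x + y_0 I(t).
 \label{eq:network}
\end{equation}
The production rates $b_i$, the yields $y_i$ and $y_0$, and the rates
$W_{ji}$ for $i\to j$ with $j\ne i$ are nonnegative. The network is
stable, meaning that all eigenvalues of $W$ have negative real part.
Branching, losses, multiplication and closed loops are all allowed.

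We define the \emph{depth} of the network as the largest number of states
on a path of allowed transitions that visits no state twice. A chain of
$n$ isotopes has depth $n$. Any number of unrelated isotopes has depth
one. Any number of traps that exchange carriers with a common band has
depth at most three, however often a carrier is retrapped.

Suppose the flux has an annual Fourier component $a\cos\omega(t-t_\mu)$
relative to its mean, with $\omega=2\pi/\mathrm{yr}$. Its other
components play no role, by linearity. Once transients have decayed, the
rate has some mean $R_\mu>0$ and the annual component
\begin{equation}
 aR_\mu|H|\cos[\omega(t-t_\mu)-\arg H],\quad
 H=\langle e^{i\omega\tau}\rangle .
 \label{eq:H}
\end{equation}
The average is over the delay $\tau$ between a muon and the counts it
causes. The amplitude argument uses only $|H|\le1$.

Our first result is that every network of depth at most $n$ satisfies,
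for all $0\le\psi\le2\pi$,
\begin{equation}
 \re\left(e^{-i\psi}H\right)\le
 \max\left\{\cos\psi,\ \cos_+^{\,n+1}\frac{\psi}{n+1}\right\},
 \label{eq:main1}
\end{equation}
where $\cos_+=\max(\cos,0)$. The proof is in Appendix~\ref{app:network}.

The bound is the best possible for every $n$ and $\psi$. A prompt signal
has $H=1$ and attains the first entry. A chain of $n$ states with equal
lifetimes $\omega^{-1}\tan\phi$ has
\begin{equation}
 H=(1-i\tan\phi)^{-n}=e^{in\phi}\cos^n\phi .
 \label{eq:chain}
\end{equation}
This attains the second entry at $\phi=\psi/(n+1)$, or in the limit
$\phi\to\pi/2$ if that entry vanishes. Placing networks side by side
averages their values of $H$ without raising the depth. The attainable
set is therefore convex, and its closure is exactly the convex hull of
the curve~(\ref{eq:chain}) for $0\le\phi\le\pi/2$. For $n=1$ this is a
half disk, which gives the quarter-year limit of
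Refs.~\cite{CPY,norole}.

For a single chain, the optimality of equal lifetimes is familiar from
the secant condition of feedback theory~\cite{Thron}. The same chain
minimizes the relative variance of the delay among networks with $n$
states~\cite{AS}. Our proof is inspired by the polygon method of Dmitriev
and Dynkin for the eigenvalues of stochastic matrices~\cite{DD}, which
O'Cinneide applied to the poles of delay distributions~\cite{OC}. Kellogg
and Stephens replaced the number of states by the longest cycle in the
eigenvalue problem~\cite{KS}. We are not aware of an earlier
determination of the range of $H$ itself.

\subsection{DAMA}

DAMA leads the muons by an angle $\delta$, so it requires
$\arg H=2\pi-\delta$. We choose $\psi=3\pi/2+\beta_n$ so that the two
entries in Eq.~(\ref{eq:main1}) agree,
\begin{equation}
 \sin\beta_n=\cos_+^{\,n+1}\frac{3\pi/2+\beta_n}{n+1},
 \quad 0\le\beta_n<\frac{\pi}{2}.
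 \label{eq:beta}
\end{equation}
The root is unique because the left side increases and the right side
does not. The first values are $\beta_1=\beta_2=0$, $\sin\beta_3=1/49$
and $\sin\beta_4=3^{-5/2}$. The modulation amplitude $A=aR_\mu|H|$ must
then obey
\begin{equation}
 A\sin(\delta+\beta_n)\le aR_\mu\sin\beta_n .
 \label{eq:test}
\end{equation}
Networks of depth two cannot lead the muons at all. Networks of depth
three can, but at a heavy cost in amplitude.

We use fits with the period fixed to one year, which avoids the
dependence on the time origin pointed out in Ref.~\cite{CPY}. In the
2--6\,keV range DAMA finds $A=(0.0097\pm0.0007)\,\dru$ with a peak on day
$150.5\pm4.0$~\cite{DAMA}. Borexino finds $a=(1.36\pm0.04)\%$ and
$t_\mu=181.7\pm0.4$ days. The LVD values tabulated in the same paper are
$1.56\%$ and $187\pm3$ days~\cite{Borexino}.

To favor the muon hypothesis we take $a=1.6\%$ and the earlier of the two
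phases, which gives $\delta=0.537$. We also enlarge the error on $t_\mu$
to two days. The left side of Eq.~(\ref{eq:test}) is linear in the fitted
cosine and sine amplitudes, and its total error rounds up to
$0.0008\,\dru$. Finally, we let muons supply the entire observed rate,
$R_\mu=1\,\dru$~\cite{norole,KK}.

\begin{table}[tb]
\caption{The largest $|H|$ at the DAMA phase for networks of depth $n$,
and the significance with which Eq.~(\ref{eq:test}) is violated for
$R_\mu=1\,\dru$. A dash means no violation.}
\label{tab:phase}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$n$ & $\sin\beta_n$ & $|H|_{\max}$ & $a=1.6\%$ & $a=3\%$\\
\hline
1, 2 & 0 & 0 & $6.2\sigma$ & $6.2\sigma$\\
3 & 0.0204 & 0.039 & $6.0\sigma$ & $5.6\sigma$\\
4 & 0.0642 & 0.113 & $5.6\sigma$ & $4.4\sigma$\\
5 & 0.1115 & 0.185 & $5.1\sigma$ & $3.1\sigma$\\
10 & 0.305 & 0.407 & $3.0\sigma$ & --\\
20 & 0.515 & 0.584 & $0.4\sigma$ & --\\
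\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:phase} shows the outcome. At the measured phase, the lower
limit on $aR_\mu$ is stronger than that of the amplitude argument by the
factor $1/|H|_{\max}$. This is 26 at depth three and 5.4 at depth five.
The last column allows for the larger modulation of cosmogenic neutrons.
Subtracting any known background lowers $R_\mu$ and strengthens the
exclusions for $n\ge3$.

\subsection{Nonlinear Response}
\label{sec:nonlinear}

Consider now nonlinear kinetics $\dot x=F(x,I)$ and $R=G(x,I)$, with a
linearly stable steady state. Suppose that $\partial F_j/\partial x_i$
for $j\neq i$, $\partial F_j/\partial I$ and all first derivatives of $G$
are nonnegative there. Pile-up of afterglow is an example. The linearized
equations then have the form~(\ref{eq:network}). To first order in $a$,
Eq.~(\ref{eq:test}) therefore holds with $a$ replaced by $ga$, where
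$g=d\ln R/d\ln I$ is the static gain. No gain rescues a network of depth
two. At depth three the central values above require $g\gtrsim16$.

The sign conditions cannot be dropped. Let a steady source $s$, such as
radioactivity, fill a reservoir that muons empty:
\begin{equation}
 \dot x=s-kIx,\qquad R\propto kIx .
 \label{eq:reservoir}
\end{equation}
Write $I=I_0(1+\epsilon)$, $x=x_0(1+\xi)$ and $\tau_0=1/kI_0$. To first
order $\tau_0\dot\xi=-\xi-\epsilon$, and the relative change in $R$ is
$\epsilon+\xi$. Hence
\begin{equation}
 H=1-\frac{1}{1-i\omega\tau_0}=e^{-i\delta}\cos\delta,
 \quad \cot\delta=\omega\tau_0 .
\end{equation}
This is the usual high-pass response of a depleted reservoir, and it
\emph{leads} the flux. For $\tau_0=98$ days it has the DAMA phase and
retains $86\%$ of the modulation fraction.

We do not propose this as a model of NaI(Tl). It shows that the claim
that the phase excludes every muon-induced effect~\cite{norole} is too
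strong, and that a different test is needed.

\section{Noise Analysis}
\label{sec:noise}

\subsection{Arbitrary Mechanisms}

A detector can learn the season from muons only through the finite
number that reach it. We treat these as a Poisson process. Each point
records an arrival time and any other properties, such as the energy and
track. A bundle counts as one point.

We compare two situations over a time $T$. In the first, with
probabilities $P_0$, the intensity $\nu_0$ has no seasonal variation. In
the second, with probabilities $P_1$, it is $\nu_0(1+\epsilon)$ with
$|\epsilon|\le a<1$. Define
\begin{equation}
 d^2=\int\epsilon^2\,d\nu_0=\tfrac12a^2\,\Gamma T ,
 \label{eq:d}
\end{equation}
where the last form holds for a sinusoid observed over whole years with a
mean muon rate $\Gamma$.

A \emph{mechanism} is any rule, deterministic or random, that turns the
list of muons into data. It may have thresholds, feedback and unlimited
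memory. We require only that the rule, including the initial state of the
apparatus, is the same in both situations.

Our second result, proved in Appendix~\ref{app:poisson}, applies to every
mechanism and every set $E$ of outcomes. If $P_0(E)\le e^{-z^2/2}$ with
$z>d$, then
\begin{equation}
 P_1(E)\le\exp\left[-\tfrac12(z-d)(z-\kappa d)\right],
 \label{eq:main2}
\end{equation}
where $\kappa=(1-a)^{-|z/d-2|}$. In our applications $\kappa<1.1$. The
muon seasons can thus supply only about $d$ standard deviations of
significance, however the detector amplifies or filters them. For small
$a$ the constant $d$ is optimal, and it is reached by a detector that
simply counts the muons. The shot noise argument of
Refs.~\cite{Blum,norole} therefore survives any nonlinearity.

\subsection{Rejecting the Null Hypothesis}

To use Eq.~(\ref{eq:main2}) we need the chance that the apparatus would
produce the signal with no muon seasons. The quoted significance does not
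give this chance, because an unknown mechanism may add noise of its own.

The 2--6\,keV residuals of DAMA/LIBRA comprise 119 bins in 15 annual
cycles. Let $r$ be the vector of residuals divided by their errors. Let
$u$ be the unit vector along the equally weighted annual cosine that
peaks on June 2. The significance of the fit and its remaining $\chi^2$
are
\begin{equation}
 Z=u\cdot r,\qquad \chi^2=|r|^2-Z^2 .
\end{equation}
DAMA reports $|r|^2=240$ and an amplitude of
$(0.00941\pm0.00076)\,\dru$~\cite{DAMA}, so that $Z=12.4$ and
$\chi^2\simeq87$. We say that a data set reproduces the fit if it lies in
\begin{equation}
 E=\{Z\ge12.3,\ \chi^2\le90\}.
\end{equation}
For comparison, a true cosine of the fitted amplitude with the quoted
errors would do so about one time in ten.

We assume that under $P_0$ the residuals are Gaussian with zero mean and
covariance $\Pi+C$. Here $\Pi$ is the counting noise, a projector of rank
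$119-15=104$ once the mean of each cycle is removed. The matrix
$C=\Pi C\Pi\ge0$ is an excess noise of unknown size and shape. No
distribution is assumed for the data under $P_1$.

Only one property of $C$ will matter. Let $c$ be its largest eigenvalue,
and let $M$ satisfy
\begin{equation}
 \mathrm{tr}\,C\ge Mc ,\qquad M>1 .
\end{equation}
Thus $M$ counts the modes over which the excess noise is spread.
Appendix~\ref{app:gauss} shows that $P_0(E)\le e^{-z^2/2}$, with
\begin{equation}
 z^2=\min_{v\ge1}\left[\frac{151}{v}+(M-1)\ln\frac{v+2}{3}\right]-3.24 .
 \label{eq:z}
\end{equation}
The minimum lies at the positive root of $(M-1)v^2=151(v+2)$. The bound
is uniform in the noise level, since weak noise cannot produce a large
$Z$ and strong noise spoils the $\chi^2$. It therefore also holds for
mixtures of such Gaussians, which may have heavy tails.

White noise has $M=104$. Suppose more generally that, before the means
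are removed, the excess noise in $r$ has equal variance in all bins and
is uncorrelated between bins more than $m$ apart. Then we may take
\begin{equation}
 M=\frac{119}{m+1}-15 ,
 \label{eq:M}
\end{equation}
as is also shown in Appendix~\ref{app:gauss}. The average bin is 46 days
wide, so $M=44$ and $M=24$ correspond to memories of about one and a half
and three months. This translation into days is approximate because the
actual bins are unequal. Equation~(\ref{eq:z}) does not rely on it.

\subsection{DAMA}

We take $a=1.6\%$ and $T=18$ years, which covers the 2003--2019 data and
about two years before them. For mechanisms driven by muons that cross
the crystals, DAMA estimates $\Gamma=2.5$ per day~\cite{norole} and
Nygren five or six~\cite{Nygren}.

Geometry gives an upper limit. The largest projected area of a box is the
quadrature sum of the areas of three adjacent faces. With the modules of
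Ref.~\cite{KK} in contact, the crystals fit in a box of
$52.6\times52.6\times25.4\,\mathrm{cm}^3$, whose largest projection is
$0.335\,\mathrm{m}^2$. The measured flux of $29.7$ muons per m$^2$ per
day~\cite{Borexino} then gives $\Gamma\le10$ per day. Adding up the 25
crystals with no mutual shadowing still gives fewer than 30.

\begin{table}[tb]
\caption{Upper limits on the probability $P_1(E)$ of reproducing the
DAMA/LIBRA fit, from Eqs.~(\ref{eq:main2}) and~(\ref{eq:z}). The rate
$\Gamma$ is in muons per day. We round $z$ down and the limits up.}
\label{tab:noise}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & & $\Gamma=2.5$ & $\Gamma=10$ & $\Gamma=30$\\
$M$ & $z$ & $d=1.45$ & $d=2.90$ & $d=5.02$\\
\hline
104 & 9.9 & $6\times10^{-16}$ & $3\times10^{-11}$ & $7\times10^{-6}$\\
44 & 7.9 & $2\times10^{-9}$ & $5\times10^{-6}$ & $0.02$\\
24 & 6.5 & $4\times10^{-6}$ & $2\times10^{-3}$ & $0.4$\\
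\end{tabular}
\end{ruledtabular}
\end{table}

The limits are given in Table~\ref{tab:noise}. They use neither the muon
phase, nor the yield per muon, nor a background model. The release times
of minutes to days proposed in Ref.~\cite{Nygren} are much shorter than a
bin. That proposal is therefore excluded in the stated noise model,
however nonlinear the release of the stored energy may be.

\section{Conclusions}
\label{sec:conclusions}

We have extended the time-series case against a muon origin of the DAMA
signal beyond prompt and single-decay responses. The findings are the
following.
\begin{enumerate}
\item Equation~(\ref{eq:main1}) gives the exact region of amplitudes and
phases for every linear network of a given depth. For a modulation of
$1.6\%$, DAMA lies outside it by $5\sigma$ up to depth five and by
$3\sigma$ up to depth ten, even if muons cause every count.
\item The phase alone cannot exclude all muon effects. The reservoir of
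Eq.~(\ref{eq:reservoir}) peaks a month before the muons with little loss
of amplitude.
\item Equation~(\ref{eq:main2}) limits every mechanism, linear or not.
The muons crossing the crystals can supply at most about three standard
deviations of significance, where DAMA/LIBRA sees twelve.
\end{enumerate}

The two tests are complementary. The first allows any collecting area and
any lifetimes. The second allows any kinetics, but loses power when
$\Gamma$ reaches several tens per day or when the noise is concentrated
in a few modes. A mechanism of that kind is not excluded here if it also
has great depth, high gain or depleting kinetics. Our tests also do not
address a slow drift that the yearly subtraction turns into a
modulation~\cite{Buttazzo}, in which the muon seasons play no part.

Neither inequality is specific to DAMA. They apply to any periodic source
acting through a linear network, and to any modulated Poisson source,
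respectively.

\appendix

\section{Activation of General Networks}
\label{app:network}

In this appendix we prove Eq.~(\ref{eq:main1}). We first rewrite the
network as a Markov chain, a standard step~\cite{CM}.

The count rate due to one unit placed in state $i$ at time zero is
$w_i(t)=(y^Te^{Wt})_i$. It is nonnegative because the off-diagonal
entries of $W$ are. Let
\begin{equation}
 Y_i=\int_0^\infty\! w_i\,dt,\qquad
 h_i=\frac{1}{Y_i}\int_0^\infty\! w_i\,e^{i\omega t}dt .
\end{equation}
States with $Y_i=0$ have $w_i\equiv0$ and are dropped. We have
$|h_i|\le1$. Add a terminal state $0$ with $h_0=1$. Since
\begin{equation}
 H=\frac{y_0+\sum_ib_iY_ih_i}{y_0+\sum_ib_iY_i}
\end{equation}
is an average of $h_0$ and the $h_i$, it suffices to prove the bound for
each $h_i$.

Integrate $\dot w_i=\sum_jW_{ji}w_j$, with $w_i(0)=y_i$, against $1$ and
against $e^{i\omega t}$. This gives
\begin{align}
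 -y_i&=\textstyle\sum_jW_{ji}Y_j,\\
 -y_i-i\omega Y_ih_i&=\textstyle\sum_jW_{ji}Y_jh_j .
\end{align}
Subtracting $h_i$ times the first line from the second, we find for every
$i\ne0$
\begin{equation}
 \sum_{j\ne i}q_{ij}(h_j-h_i)=-i\omega h_i .
 \label{eq:balance}
\end{equation}
The sum now includes $j=0$. The rates $q_{ij}=W_{ji}Y_j/Y_i$ and
$q_{i0}=y_i/Y_i$ are nonnegative. We call $j$ a successor of $i$ if
$q_{ij}>0$.

Suppose that a state $i_1$ violates the bound at an angle $\psi_0$. That
is, $L_0=\re(e^{-i\psi_0}h_{i_1})$ exceeds the right side of
Eq.~(\ref{eq:main1}). Then $L_0>0$ and $0<\psi_0<2\pi$. We construct a
walk through the network along which the angle $\psi$ falls to zero while
the projection $L$ never decreases.

\emph{One step.} At step $k$ we are given a state $i_k$, an angle
$0<\psi_{k-1}\le\psi_0$, and a number $L_{k-1}\ge L_0$ such that
\begin{equation}
 \re\left(e^{-i\psi_{k-1}}h_{i_k}\right)\ge L_{k-1}.
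 \label{eq:invariant}
\end{equation}
Let $\theta_k$ be the value of $\arg h_{i_k}$ with
$|\theta_k-\psi_{k-1}|<\pi/2$. There are three cases.

(i) $\theta_k\ge2\pi$. Then
$0<2\pi-\psi_0\le\theta_k-\psi_{k-1}<\pi/2$, and
Eq.~(\ref{eq:invariant}) gives $L_0\le\cos\psi_0$. This contradicts our
assumption, so the case never occurs.

(ii) $\theta_k\le0$. Then $\psi_{k-1}<\pi/2$ and
$L_{k-1}\le\cos\psi_{k-1}$. We set $\psi_k=0$ and $L_k=1$, and stop.

(iii) $0<\theta_k<2\pi$. We set $\psi_k=\min(\psi_{k-1},\theta_k)$ and
$L_k=\re(e^{-i\psi_k}h_{i_k})$. If the angle has decreased, then
$L_k=|h_{i_k}|$.

In cases (ii) and (iii) the decrement $\Delta_k=\psi_{k-1}-\psi_k$ obeys
\begin{equation}
 0\le\Delta_k<\pi/2,\qquad L_{k-1}\le L_k\cos\Delta_k .
 \label{eq:step}
\end{equation}

In case (iii) we must choose the next state. Here $i_k\ne0$, because
$\arg h_0$ is a multiple of $2\pi$. Write $\zeta_j=e^{-i\psi_k}h_j$ and
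$\zeta=\zeta_{i_k}$. Since $0\le\theta_k-\psi_k<\pi/2$, we have
$\re\,\zeta>0$ and $\im\,\zeta\ge0$. By Eq.~(\ref{eq:balance}), the sum
$\sum_jq_{i_kj}(\zeta_j-\zeta)=-i\omega\zeta$ has nonnegative real part
and negative imaginary part.

If some successor has $\re\,\zeta_j>\re\,\zeta$, we take it as $i_{k+1}$.
Otherwise all successors have $\re\,\zeta_j=\re\,\zeta$. One of them must
then have $\im\,\zeta_j<\im\,\zeta$, and we take that one. Either way
Eq.~(\ref{eq:invariant}) holds at step $k+1$.

\emph{No state recurs in case (iii).} Suppose that $i_k=i_l$ for two
steps $k<l$ of type (iii). Then $\theta_k=\theta_l\equiv\theta$, as both
lie in $(0,2\pi)$, and
\begin{equation}
 0\le\theta-\psi_k\le\theta-\psi_l<\pi/2 .
\end{equation}
It follows that $L_l\le L_k$, with equality only if $\psi_l=\psi_k$. But
$L$ never decreases, so both $L$ and $\psi$ are constant from step $k$ to
step $l$. Every move in between then strictly lowered $\im\,\zeta$ at a
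fixed angle, which is impossible on a closed walk.

\emph{Conclusion.} The steps of type (iii) form a self-avoiding path, so
there are at most $n$ of them. The walk therefore stops after at most
$n+1$ steps, with $L=1$ and $\sum_k\Delta_k=\psi_0$. Pad the list of
decrements with zeros to length $n+1$. Equation~(\ref{eq:step}) and the
concavity of $\ln\cos$ on $[0,\pi/2)$ give
\begin{equation}
 L_0\le\prod_{k=1}^{n+1}\cos\Delta_k\le\cos_+^{\,n+1}\frac{\psi_0}{n+1}.
\end{equation}
This contradicts our assumption and proves Eq.~(\ref{eq:main1}).

\section{Poisson Muon Flux}
\label{app:poisson}

Here we prove Eq.~(\ref{eq:main2}). We change measure with H\"older's
inequality, a standard device in information theory (see, e.g.,
Ref.~\cite{Mironov}).

For a list of muons $\{p_i\}$, the likelihood ratio of the two Poisson
processes is
\begin{equation}
 \Lambda=e^{-\int\epsilon\,d\nu_0}\prod_i\left[1+\epsilon(p_i)\right].
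\end{equation}
The identity $\langle\prod_if(p_i)\rangle_0=\exp\int(f-1)\,d\nu_0$ gives,
for $\alpha>1$,
\begin{align}
 \ln\langle\Lambda^\alpha\rangle_0
 &=\int\left[(1+\epsilon)^\alpha-1-\alpha\epsilon\right]d\nu_0
 \nonumber\\
 &\le\tfrac12\alpha(\alpha-1)(1-a)^{-|\alpha-2|}\,d^2 .
\end{align}
The inequality is Taylor's theorem, together with
$(1+\xi)^{\alpha-2}\le(1-a)^{-|\alpha-2|}$ for $|\xi|\le a$.

The mechanism enters only through the probability $f_E\in[0,1]$ that a
given list of muons leads to an outcome in $E$. H\"older's inequality and
$f_E^{\alpha/(\alpha-1)}\le f_E$ give
\begin{equation}
 P_1(E)=\langle\Lambda f_E\rangle_0
 \le\langle\Lambda^\alpha\rangle_0^{1/\alpha}\,P_0(E)^{1-1/\alpha}.
\end{equation}
Taking $\alpha=z/d$, we obtain
\begin{equation}
 \ln P_1(E)\le\tfrac12\kappa d\,(z-d)-\tfrac12z\,(z-d),
\end{equation}
which is Eq.~(\ref{eq:main2}).

To see that $d$ is optimal, let the detector record each muon and form
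$S=[\sum_i\epsilon(p_i)-\int\epsilon\,d\nu_0]/d$. Its mean is $0$ under
$P_0$ and $d$ under $P_1$. As $a\to0$ at fixed $d$, its variance tends to
one and its higher cumulants vanish in both cases. For $E=\{S\ge z\}$,
$P_0(E)$ and $P_1(E)$ thus tend to the standard normal tails beyond $z$
and $z-d$. The first is below $e^{-z^2/2}$. For any $d'<d$, the second
exceeds $e^{-(z-d')^2/2}$ when $z$ is large. Hence $d$ cannot be replaced
by $d'$.

\section{Correlated Gaussian Noise}
\label{app:gauss}

Here we prove Eqs.~(\ref{eq:z}) and~(\ref{eq:M}). Let $\Sigma=\Pi+C$ have
eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Write $r=\Sigma^{1/2}\eta$
with $\eta$ standard normal, and put $w=\Sigma^{1/2}u$ and
$s=\lambda_1/2$. Then
\begin{equation}
 Z^2-s\chi^2=\eta^TB\eta,\qquad B=(1+s)ww^T-s\Sigma .
\end{equation}
Since $ww^T\le\Sigma$, we have $B\le\Sigma$, so the largest eigenvalue of
$B$ is at most $\lambda_1$. The matrix $B$ is a positive rank-one
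perturbation of $-s\Sigma$. By interlacing, its other eigenvalues in
increasing order are at most $-s\lambda_2,-s\lambda_3,\dots$. In the
eigenbasis of $B$, with independent standard normals $\eta_j$,
\begin{equation}
 Z^2-s\chi^2\le\lambda_1\eta_1^2-s\sum_{j\ge2}\lambda_j\eta_j^2 .
\end{equation}
On $E$ the left side is at least $151-90s$. The event $E$ therefore
implies
\begin{equation}
 \eta_1^2\ge\frac{151}{\lambda_1}-45
 +\frac12\sum_{j\ge2}\lambda_j\eta_j^2 .
\end{equation}
We use $\Pr(\eta_1^2\ge X)\le e^{-X/2}$, which holds for all real $X$,
and average over the other $\eta_j$. The result is
\begin{equation}
 -2\ln P_0(E)\ge\frac{151}{\lambda_1}-45
 +\sum_{j\ge2}\ln\left(1+\frac{\lambda_j}{2}\right).
\end{equation}

The 104 nonzero eigenvalues are $\lambda_j=1+c_j$, where the $c_j$ are
eigenvalues of $C$ and $c_1=c$. Concavity gives
$\ln(1+c_j/3)\ge(c_j/c)\ln(1+c/3)$ for $c>0$, and
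$\sum_{j\ge2}c_j\ge(M-1)c$. The last sum above is therefore at least
\begin{equation}
 103\ln\tfrac32+(M-1)\ln(1+c/3),
\end{equation}
which is also true for $c=0$. Setting $v=1+c$ and using
$103\ln\frac32-45>-3.24$ gives Eq.~(\ref{eq:z}). For $M=104$, $44$ and
$24$ the minima lie at $v=2.60$, $4.93$ and $8.17$, with $z^2=98.9$,
$63.4$ and $43.3$.

For Eq.~(\ref{eq:M}), let $\tilde C$ be the excess covariance before the
means are removed, with diagonal entries $\sigma^2$. Sort the bins into
$m+1$ classes by their index modulo $m+1$. Bins within a class are
uncorrelated. The Cauchy--Schwarz inequality over the classes then shows
that every linear combination of unit norm has variance at most
$(m+1)\sigma^2$.

Since $C=\Pi\tilde C\Pi$, this gives $c\le(m+1)\sigma^2$. It also shows
that projecting out the 15 means lowers the trace by at most
$15(m+1)\sigma^2$. Hence $\mathrm{tr}\,C\ge[119-15(m+1)]\sigma^2\ge Mc$,
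whenever the value of $M$ in Eq.~(\ref{eq:M}) is positive.

\end{document}
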